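# A short proof of the Rodaro–Silva theorem on amalgams of inverse semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodaro and Silva proved that an amalgamated free product of inverse semigroups can have undecidable word problem even when the factors have finite $\mathcal R$-classes and the embeddings are computable. We give a short algebraic proof. We show that every finitely presented inverse semigroup, with an identity adjoined, is an ideal of such a product. The amalgamated subsemigroup is free, and each factor is the disjoint union of that subsemigroup and a free inverse monoid. We quote only Munn's description of free inverse semigroups and the Markov–Post theorem.

## 1. Introduction

An *amalgam* $[S_1,S_2;U,\omega_1,\omega_2]$ consists of inverse semigroups $S_1,S_2,U$ and injective homomorphisms $\omega_i:U\to S_i$. Its word problem is that of the amalgamated free product $S_1*_US_2$ in the category of inverse semigroups.

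Cherubini, Meakin and Piochi proved that this problem is decidable when the factors are finite [3], and when they are free and $U$ is finitely generated [2]. For amalgams in the categories of monoids and semigroups, undecidability results are due to Birget, Margolis and Meakin [1] and to Sapir [13]. For inverse semigroups, Rodaro and Silva proved the following.

**Theorem 1** (Rodaro–Silva [12]). *There is an amalgam $[S_1,S_2;U,\omega_1,\omega_2]$ of finitely presented inverse semigroups with finite $\mathcal R$-classes, with $\omega_1$ and $\omega_2$ computable, such that $S_1*_US_2$ has undecidable word problem.*

See [4] for a survey. The proof in [12] is the only one I know. It starts from Morita's universality theorem for reversible two-counter machines [9], normalizes the machine, and encodes one counter in each factor. It then analyses Stephen's iterative construction of Schützenberger automata twice: once to show that the factors have finite $\mathcal R$-classes, and once to follow a computation in the product.

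**What is new.** We replace that argument by a direct proof of a more general statement.

**Theorem 2.** *From any finite presentation of an inverse semigroup $M$ one can construct an amalgam $[S_1,S_2;U,\omega_1,\omega_2]$ of finitely presented inverse semigroups with the following properties.*

- **(a)** *$U$ is a free inverse semigroup of finite rank. Each $\omega_i$ is computable, has decidable image, and has a computable inverse on that image.*
- **(b)** *Each $S_i$ is the disjoint union of $\omega_i(U)$ and a free inverse monoid of finite rank. It has finite $\mathcal R$-classes and decidable word problem.*
- **(c)** *$M$ with an identity adjoined is isomorphic to an ideal of $S_1*_US_2$, and the word problem of $M$ reduces to that of $S_1*_US_2$.*

The idea is to split each relation $u=v$ of $M$ into $z=u$ and $z=v$, where $z$ is a new letter. Either half alone merely eliminates $z$. We impose one half in each factor, multiplied by a central idempotent so that $U$ still embeds. Below the product of the two idempotents both halves hold, and we recover $M$.

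Theorem 1 follows by taking any $M$ with undecidable word problem. A Novikov–Boone group would do, but that deep result is unnecessary: Section 4 obtains a suitable $M$ in a few lines from the word problem for semigroups. Thus the proof needs neither reversible computation nor Schützenberger automata. Section 5, which is not needed for Theorem 1, recovers the other undecidability results of [12].

**Sources of the ideas.** Our factors are two-component strong semilattices of semigroups, a construction going back to Clifford [5]. Pushouts of two surjections between free objects are familiar in group theory from Heegaard splittings. Keeping $U$ embedded by placing a letter outside $U$ on both sides of a relation is also done in [12]. In Section 4, the two commuting alphabets are in the spirit of Mihailova [8], and the use of conjugates to mark a subset resembles a construction of Gray [6]. No result from these sources is used.

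## 2. Preliminaries

In an inverse semigroup, idempotents commute and are their own inverses, $(st)^{-1}=t^{-1}s^{-1}$, and $s\,\mathcal R\,t$ if and only if $ss^{-1}=tt^{-1}$. We write $T^1$ and $T^0$ for $T$ with a new identity and a new zero adjoined, respectively.

We write $\mathrm{FIS}(X)$ for the free inverse semigroup on $X$, so that $\mathrm{FIS}(X)^1$ is the free inverse monoid. The inverse semigroup with generators $X$ and relations $R$ is $\mathrm{Inv}\langle X\mid R\rangle$. A map from $X$ to an inverse semigroup extends to a homomorphism from $\mathrm{Inv}\langle X\mid R\rangle$ whenever it respects $R$. A presentation of $S_1*_US_2$ is obtained from disjoint presentations of the factors by identifying $\omega_1(y)$ with $\omega_2(y)$ for each generator $y$ of $U$.

We use two classical theorems.

**Munn's theorem** [10]. *For a word $w$ over $X\cup X^{-1}$, let $\bar w$ be its image in the free group, and let $T(w)$ be the set of images of its prefixes, including the empty prefix. Two nonempty words $v,w$ are equal in $\mathrm{FIS}(X)$ if and only if $T(v)=T(w)$ and $\bar v=\bar w$.*

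Hence $\mathrm{FIS}(X)$ and $\mathrm{FIS}(X)^1$ have decidable word problem for finite $X$. They also have finite $\mathcal R$-classes. Indeed, $T(ww^{-1})=T(w)$, so $v\,\mathcal R\,w$ implies $T(v)=T(w)$, and then $v$ is determined by the point $\bar v$ of the finite set $T(w)$.

**The Markov–Post theorem** [7, 11]. *There is a finitely presented semigroup with undecidable word problem.*

## 3. Proof of Theorem 2

Let
$$M=\mathrm{Inv}\langle X\mid u_{1j}=u_{2j}\ \ (1\le j\le m)\rangle .$$
Take new letters $z_1,\dots,z_m,e_1,e_2$, and put
$$Y=X\cup\{z_1,\dots,z_m\},\qquad U=\mathrm{FIS}(Y),\qquad F=\mathrm{FIS}(X)^1 .$$
For $i=1,2$, let $S_i$ be the inverse semigroup with generators $Y\cup\{e_i\}$ and relations
$$e_i^2=e_i,\qquad e_iy=ye_i\quad(y\in Y),\qquad e_iz_j=e_iu_{ij}\quad(1\le j\le m).\tag{1}$$
Let $\omega_i:U\to S_i$ send each $y\in Y$ to itself.

Inverting $e_iy=ye_i$ shows that $e_i$ also commutes with $y^{-1}$. So $e_i$ is a central idempotent. In particular, every word containing $e_i^{\pm1}$ represents an element of the inverse subsemigroup $e_iS_i$.

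**(a)** Both sides of every relation in (1) contain $e_i$. Hence
$$y\mapsto y\quad(y\in Y),\qquad e_i\mapsto 0$$
defines a homomorphism $S_i\to U^0$. It sends $\omega_i(u)$ to $u$ and sends $e_iS_i$ to $0$. Therefore $\omega_i$ is injective and
$$S_i=\omega_i(U)\sqcup e_iS_i .\tag{2}$$
A word represents an element of $\omega_i(U)$ exactly when it does not contain $e_i^{\pm1}$. On words, both $\omega_i$ and its inverse are the identity map. This proves (a).

**(b)** Since $e_i$ is a central idempotent, $w\mapsto e_iw$ is a homomorphism $F\to e_iS_i$. It is surjective, because in a word containing $e_i$ each $z_j^{\pm1}$ can be replaced by $u_{ij}^{\pm1}$. It is injective, because the assignment
$$x\mapsto x\quad(x\in X),\qquad z_j\mapsto u_{ij},\qquad e_i\mapsto1$$
respects (1), and so defines a homomorphism $\pi_i:S_i\to F$ with $\pi_i(e_iw)=w$. Thus $e_iS_i\cong F$.

Both parts of (2) are inverse subsemigroups, so $s$ and $ss^{-1}$ always lie in the same part. Each $\mathcal R$-class of $S_i$ is therefore an $\mathcal R$-class of a copy of $U$ or of $F$, and is finite by Munn's theorem.

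To compare two words in $S_i$, first check that they lie in the same part of (2). Then compare them in $U$, or compare their images under $\pi_i$ in $F$. This proves (b).

**(c)** The product $P=S_1*_US_2$ has generators $Y\cup\{e_1,e_2\}$ and the relations (1) for both values of $i$. The idempotents $e_1$ and $e_2$ commute, so $e=e_1e_2$ is a central idempotent of $P$. Moreover,
$$eu_{1j}=ez_j=eu_{2j}\qquad(1\le j\le m).$$
Hence $w\mapsto ew$ is a well-defined homomorphism from $M^1$ to the ideal $eP$. It is surjective, because $ee_i=e$ and $ez_j=eu_{1j}$. It is injective, because the assignment
$$x\mapsto x\quad(x\in X),\qquad z_j\mapsto u_{1j}=u_{2j},\qquad e_1,e_2\mapsto1$$
respects (1) for both values of $i$, and so defines a homomorphism $P\to M^1$ sending $ew$ to $w$.

Thus $M^1\cong eP$. For nonempty words $v,w$ over $X\cup X^{-1}$ we obtain
$$v=w\ \text{ in }M\quad\Longleftrightarrow\quad e_1e_2v=e_1e_2w\ \text{ in }P .$$
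This proves (c). ∎

## 4. Proof of Theorem 1

It remains to supply a finitely presented inverse semigroup with undecidable word problem. Its existence is well known. We include a proof so that only the Markov–Post theorem is needed.

By that theorem, there are a finite alphabet $A$ and finitely many pairs $(\ell_k,r_k)\in A^+\times A^+$ that generate an undecidable congruence $\sim$ on $A^+$. Let $A'=\{a':a\in A\}$ be a disjoint copy of $A$, and let $c$ be a new letter. Let $M$ be the inverse semigroup with generators $A\cup A'\cup\{c\}$ and relations
$$ab'=b'a,\qquad aca^{-1}=a'c(a')^{-1},\qquad \ell_kc\,\ell_k^{-1}=r_kc\,r_k^{-1}\tag{3}$$
for all $a,b\in A$ and all $k$. For $w\in A^+$ write $c_w=wcw^{-1}$.

**Lemma 3.** *For $v,w\in A^+$, we have $c_v=c_w$ in $M$ if and only if $v\sim w$.*

*Proof.* For $a\in A$, the first two families of relations give
$$c_{aw}=a\,c_w\,a^{-1},\qquad c_{wa}=(wa')\,c\,(wa')^{-1}=a'\,c_w\,(a')^{-1}.$$
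So $\{(v,w):c_v=c_w\}$ is a congruence on $A^+$. By the third family it contains every $(\ell_k,r_k)$, and hence it contains $\sim$.

For the converse, fix $v$ and let $K$ be its $\sim$-class. Let the generators act on the right of $A^*\times A^*$ by the partial bijections
$$(p,q)\,a=(pa,q),\qquad (p,q)\,a'=(p,aq),\qquad c=\text{the identity on }\{(p,q):pq\in K\}.$$
Then $a$ and $b'$ commute. The word $c_w$ acts as the identity on $\{(p,q):pwq\in K\}$, a set that depends only on the $\sim$-class of $w$. The word $a'c(a')^{-1}$ acts as the identity on $\{(p,q):paq\in K\}$, as does $c_a$. So the relations (3) hold, and we have an action of $M$.

Let $\varepsilon$ be the empty word. In this action, $c_w$ is defined at $(\varepsilon,\varepsilon)$ exactly when $w\in K$. Since $v\in K$, the equality $c_v=c_w$ forces $w\sim v$. ∎

Thus $M$ has undecidable word problem. Theorem 2, applied to $M$, gives the amalgam required in Theorem 1. ∎

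## 5. Equality to zero and finiteness of $\mathcal D$-classes

In the example of [12] it is also undecidable whether a word represents zero, and whether its $\mathcal D$-class is finite. Both conclusions follow from Theorem 2 by a small change of input.

**Corollary 4.** *There is an amalgam of finitely presented inverse semigroups with finite $\mathcal D$-classes, satisfying (a) and (b) of Theorem 2, whose product $P$ has a zero and for which both of the following questions are undecidable.*

1. *Does a given word represent the zero of $P$?*
2. *Is the $\mathcal D$-class in $P$ of a given word finite?*

*Proof.* An inverse semigroup with finite $\mathcal R$-classes has finite $\mathcal L$-classes, by inversion. It therefore has finite $\mathcal D$-classes, since $\mathcal D=\mathcal R\circ\mathcal L$. This applies to $S_1$, $S_2$ and $U$ in Theorem 2.

Enlarge the presentation (3) as follows. Add generators $d,0,1$ and the finitely many relations making $0$ a zero and $1$ an identity. Add a copy of (3) with $d$ in place of $c$, and the relations
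$$c^2=c,\qquad d^2=d,\qquad cd=0,\qquad aa^{-1}=1\quad(a\in A).$$
Call the resulting inverse semigroup $N$. For $v,w\in A^+$, consider the element
$$g=(vcv^{-1})(wdw^{-1})\in N .$$

Suppose $v\sim w$. Then $c_v=c_w$ in $N$, and since idempotents commute,
$$g=wc(w^{-1}w)dw^{-1}=w\,cd\,w^{-1}=0 .$$

Suppose $v\not\sim w$. Extend the action in Lemma 3 by letting $d$ be the identity on $\{(p,q):pq\notin K\}$, letting $0$ be the empty map, and letting $1$ be the identity map. The copy of (3) holds by the same check as before. The other new relations hold because $c$ and $d$ are identities on disjoint sets and each $a\in A$ is defined everywhere.

Now $g$ fixes $(\varepsilon,\varepsilon)$. For a fixed $a\in A$, the element $ga^n$ sends this point to $(a^n,\varepsilon)$, so the elements $ga^n$ with $n\ge1$ are distinct. They are all $\mathcal R$-related to $g$, because $a^na^{-n}=1$. So $g$ has an infinite $\mathcal R$-class.

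Apply Theorem 2 to $N$, so that $N^1\cong eP$. The zero $\theta$ of $eP$ is a zero of $P$, since $s\theta=(se)\theta=\theta$ for all $s\in P$, and similarly $\theta s=\theta$. If $v\sim w$, then $eg=\theta$, whose $\mathcal D$-class is a singleton. If $v\not\sim w$, then $eg$ has an infinite $\mathcal R$-class, so it is nonzero and has an infinite $\mathcal D$-class. An algorithm for either question would therefore decide $\sim$. ∎
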